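\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Recurrence and its breakdown in the signum-Klein-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scalar field with the potential $V(f)=|f|+\frac12\sigma^2f^2$ in 1+1 dimensions. Klimas observed numerically that a solution with self-similar initial data comes back close to them after the time $\pi/\sigma$, and asked what happens at later times and for other data. We prove that only two nonzero self-similar data, $f=\pm2x^2/\pi$ at rest, ever return exactly. Their solutions are periodic and elementary. For parabolas of any other curvature the velocity drifts linearly in time, and we obtain this drift with a sharp error bound valid for all times. As a consequence, on a segment of length $X$ the approximate returns last for a time of order $\sigma X^2$. On this time scale the envelope of the field obeys a Schr\"odinger equation with the nonlinearity $\psi/|\psi|$. For generic steep data the solution becomes self-similar again, now in the variable $x/\sqrt t$.
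\end{abstract}

\noindent PACS: 05.45.-a, 03.50.Kk, 11.10.Lm

\section{Introduction}

In scalar field models with V-shaped potentials the restoring force stays finite arbitrarily close to the vacuum \cite{Arodz,AKT05}. Such models have compact kinks and compact oscillons \cite{osc}. Their solutions are usually assembled from partial solutions of constant sign. The number of pieces tends to grow with time, so little is known analytically about the late stages of evolution.

The basic example is the signum-Gordon (s-G) model, $V(f)=|f|$. It is invariant under the scaling $f\to\nu^2f(x/\nu,t/\nu)$, and its self-similar solutions are described in \cite{AKT07}. Adding the term $\frac12\sigma^2f^2$ destroys this symmetry and gives the signum-Klein-Gordon (s-K-G) model.

Klimas \cite{Klimas} studied the s-K-G model with self-similar initial data. For $f=\frac14x^2\Theta(x)$, $\partial_tf=0$, he found the outer partial solution up to $t^*=\pi/2\sigma$ and an approximate inner solution for small times. His numerical solution, which covers about $5t^*$, suggested that the field returns to its initial shape with the period $2t^*$. He left open the behaviour for longer times and for other data. Later work on the s-K-G model concerns shock impulses \cite{shock} and oscillons \cite{KSWZ}, and to our knowledge these two questions have not been answered.

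The aim of this paper is to answer them without constructing the partial solutions. We obtain four results.
\begin{enumerate}
\item[(I)] We find all self-similar data that return exactly. The data of \cite{Klimas} are not among them.
\item[(II)] We give an elementary approximation to the solution, with an optimal error bound on the whole line and for all times.
\item[(III)] We count the approximate returns, and we bound the length of any later series of returns.
\item[(IV)] We derive the equation that governs the field when the returns end. For generic steep data we prove convergence to a self-similar solution of it.
\end{enumerate}

Several ingredients are borrowed. The polynomial dependence on $x$ of our approximation comes from \cite{Klimas}. The signum term was treated as a square wave, with first harmonic $4/\pi$, in the recent studies \cite{SK,KLS} of the s-G model. Using $x$ as the evolution variable is a known device for periodic waves \cite{Weinstein}. Schr\"odinger limits of Klein-Gordon equations are well understood for power nonlinearities \cite{MN}. Our nonlinearity is discontinuous, and we get the necessary compactness from a local smoothing argument of Kato's type \cite{Kato}, based on the virial identity of \cite{KMM}. Compactly supported self-similar solutions of forced Schr\"odinger equations with the term $\psi/|\psi|$ were studied in \cite{BD}.

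Section 2 sets up the initial problem and gives the field at large distances. In Section 3 we discuss two specific initial data and prove (I). Section 4 deals with long times and contains (II)--(IV). Section 5 is a summary.

\section{Initial problem for the s-K-G model}

\subsection{The model and its weak solutions}

The field equation is $f_{tt}-f_{xx}+\sigma^2f+\sign f=0$, with $\sign0=0$. The substitution $f(x,t)=\sigma^{-2}u(\sigma x,\sigma t)$ turns it into
\begin{equation}\label{eq}
Ku\equiv u_{tt}-u_{xx}+u=-\sign u .
\end{equation}
We work in these units, so $t^*=\pi/2$ and $\sigma$ need not be small. We take $u_0=u(\cdot,0)$ locally Lipschitz and $u_1=u_t(\cdot,0)$ locally bounded. By a {\it solution} we mean a continuous function on $t\ge0$ such that
\begin{gather}
u=u^{\rm lin}-G[\sign u],\label{duh}\\
G[F](x,t)=\frac12\int_0^t\!dt'\!\int_{|x'-x|<t-t'}\!\!dx'\,
J_0\Big(\sqrt{(t-t')^2-(x-x')^2}\Big)F(x',t').\nonumber
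\end{gather}
Here $u^{\rm lin}$ solves $Ku^{\rm lin}=0$ with the same data, and $J_0$ is the Bessel function.

A first derivative of $G[F]$ consists of integrals of $F$ along the two sides of the backward cone and an integral over its interior with a bounded kernel. At fixed $t$ this holds for almost every $x$, and pointwise statements about derivatives are meant in this sense. Thus, if $|F(x',t')|\le m(t')$ in the cone and $t\le T$, then
\begin{equation}\label{Gest}
|G[F]|\le\int_0^t(t-t')\,m\,dt',\qquad
|\partial_tG[F]|+|\partial_xG[F]|\le C_T\int_0^tm\,dt'.
\end{equation}
In particular $|u-u^{\rm lin}|\le t^2/2$. Since the source is bounded, $(u,u_t)$ is continuous in time with values in $H^1_{\rm loc}\times L^2_{\rm loc}$, and the linear energy identity applies. Together with $u_t\sign u=\partial_t|u|$ it gives local conservation of energy. Hence the field enters a vacuum region with speed at most one.

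Solutions exist for all times. To see this, replace $\sign u$ by $\tanh(u/\delta)$ and solve (\ref{duh}) by iteration. By (\ref{Gest}) these solutions are locally Lipschitz uniformly in $\delta$. A subsequence converges as $\delta\to0$ to $u=u^{\rm lin}-G[s]$, where $|s|\le1$ and $s=\sign u$ for $u\neq0$. In the variables $\xi=(t+x)/2$, $\zeta=(t-x)/2$ we have $u_{\xi\zeta}=-u-s$, so $u_\xi$ is locally Lipschitz in $\zeta$ for almost every $\xi$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Using this twice, we get $s=0$ almost everywhere on $\{u=0\}$, as required.

We do not assume uniqueness. {\it All statements below hold for every solution with the given data.}

\subsection{Self-similar initial data and the resonant term}

The general self-similar data are
\begin{equation}\label{data}
u_0=a_\pm x^2,\qquad u_1=b_\pm x\qquad\text{for }\pm x\ge0 .
\end{equation}
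The four constants are the same for $f$ and for $u$. We write $a$, $b$ for the step functions with the values $a_\pm$, $b_\pm$, and we put
\[
\epsilon=\sign a,\qquad \gamma=a-\frac2\pi\,\epsilon .
\]

For $a\ne0$ and large $|x|$ the field is close to $ax^2\cos t$, so the signum term is close to the square wave $\epsilon\sign\cos t$. To describe the response to it, define $h$ by
\begin{equation}\label{h}
h(t)=\frac2\pi\,t\sin t+\cos t-1\quad\text{for }|t|\le\frac\pi2,\qquad h(t+\pi)=-h(t).
\end{equation}
The first expression is even and has simple zeros at $\pm\pi/2$. Therefore $h$ is of class $C^1$, and
\[
h''+h=\frac4\pi\cos t-\sign\cos t,\qquad h(n\pi)=h'(n\pi)=0 .
\]
For $0<t<\pi/2$ we have $h=(2t/\pi-\tan\frac t2)\sin t>0$, by convexity of the tangent. Thus $h$ has the sign of $\cos t$, except at $t=n\pi$.

Our approximation to the solution is
\begin{equation}\label{P}
P(x,t)=u_0(x)\cos t+u_1(x)\sin t+\gamma\,t\sin t+\epsilon\,h(t).
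\end{equation}
It has the initial data $u_0$, $u_1$. On any interval of a half-line where $u_0''=2a$ and $u_1''=0$, it satisfies
\begin{equation}\label{KP}
KP=-\epsilon\sign\cos t .
\end{equation}
For $a=\frac14$, $b=0$ and $t\le t^*$, formula (\ref{P}) is the partial solution $f_+$ of \cite{Klimas}.

Returns are conveniently described by the complex field
\begin{equation}\label{Z}
Z=e^{it}(u+iu_t),\qquad Z_t=ie^{it}(u_{xx}-\sign u).
\end{equation}
With $Z_0=u_0+iu_1$, the equality $Z(\cdot,n\pi)=Z_0$ means that the data are recovered up to the sign $(-1)^n$. For the function $P$ we find
\begin{equation}\label{ZP}
e^{it}(P+iP_t)=Z_0+i\gamma t+r,\qquad r=e^{it}(i\gamma\sin t+\epsilon h+i\epsilon h').
\end{equation}
The term $r$ is bounded and vanishes at $t=n\pi$.

\subsection{The expansion at large distances}

Take the data (\ref{data}) with $(a_+,b_+)\ne(0,0)$. We fix $T$ and let $x\to+\infty$ with $t\le T$. Write $ax^2+ibx=Ae^{i\vartheta}$ with $A>0$. For $x\ge t$,
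\[
u^{\rm lin}=ax^2\cos t+bx\sin t+at\sin t=A\cos(t-\vartheta)+at\sin t .
\]
The derivative $\vartheta_x$ is $O(x^{-2})$ if $a\neq0$, and it is zero if $a=0$. In both cases it is $O(1/A)$. Since $u-u^{\rm lin}$ is bounded, in the whole backward cone of $(x,t)$ we have
\[
u(x',t')/A(x')=\cos(t'-\vartheta(x))+O(1/A(x)).
\]
So $\sign u(x',t')=\sign\cos(t'-\vartheta(x))$ there, except for a set of times of measure $O(1/A)$ that does not depend on $x'$. On a source independent of $x'$, the operator $G$ acts as convolution with $\sin t$. Estimate (\ref{Gest}) now gives
\begin{equation}\label{far}
u=u^{\rm lin}-\int_0^t\sin(t-t')\sign\cos(t'-\vartheta)\,dt'+O(1/A),
\end{equation}
and this formula may be differentiated once in $t$. The integral of $e^{it'}\sign\cos(t'-\vartheta)$ over an interval of length $\pi$ is $2e^{i\vartheta}$. Hence
\begin{equation}\label{farZ}
Z(x,n\pi)=ax^2+ibx+in\,(\pi a-2e^{i\vartheta})+O(1/A).
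\end{equation}
For $b=0$, formula (\ref{far}) says that $u-P$ and $u_t-P_t$ are $O(x^{-2})$.

\section{The solutions for specific initial data}

\subsection{The half-parabola $\frac14x^2\Theta(x)$}

For the data of \cite{Klimas}, formula (\ref{farZ}) gives, for each $n$ and $x\to\infty$,
\begin{equation}\label{kick}
\begin{aligned}
u(x,n\pi)&=(-1)^n\,\frac{x^2}4+O(x^{-2}),\\
u_t(x,n\pi)&=(-1)^{n+1}\,n\,\frac{8-\pi}4+O(x^{-2}).
\end{aligned}
\end{equation}
The first line explains why the plot of $|f(x,2t^*)|$ in \cite{Klimas} is so close to the initial parabola. The second line shows that the state does not return. The field reaches the parabola with a nonzero velocity, which grows by the same amount in each cycle.

The zeros show this as well. For large $x$ they can occur only near $t_k=(2k-1)t^*$. There $u_t=-\frac14x^2\sin t+O(1)$, so exactly one zero lies near each $t_k$. Since $u(x,t_k)=\gamma t_k\sin t_k+O(x^{-2})$, it is located at
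\begin{equation}\label{zeros}
t=t_k-\frac{(2k-1)(8-\pi)}{2x^2}+O(x^{-4}).
\end{equation}
For $k=1$ this agrees with \cite{Klimas}. For $k=2$ it proves the existence of the asymptote at $3t^*$ suggested there by numerical data. The asymptotes are equally spaced, but the trajectories do not repeat: the $k$-th one diverges with a coefficient $\sqrt{2k-1}$ times that of the first.

\subsection{The periodic solution $U(x,t)$}

The resonant term in (\ref{P}) is absent for $a=2/\pi$. The function
\begin{equation}\label{U}
U(x,t)=\frac2\pi\,x^2\cos t+h(t)
\end{equation}
has the sign of $\cos t$ almost everywhere. By (\ref{KP}), {\it $U$ is an exact solution of (\ref{eq}), with $U(x,t+\pi)=-U(x,t)$}. Its data are self-similar, with $a_\pm=2/\pi$ and $b_\pm=0$.

Let $u$ be any other solution. Put $w=u-U$ and $F=Kw=\sign U-\sign u$. In a region where $|U|\ge c|\cos t|$ and $M=\sup|w|$, the function $F$ vanishes unless $|\cos t|\le M/c$. On bounded time intervals this gives
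\begin{equation}\label{lip}
\int\sup_x|F|\,dt\le CM .
\end{equation}
Suppose that the region lies in $t_0\le t\le t_0+\Delta$ and contains the backward cones of its points down to $t_0$. If $w$ has zero data at $t_0$ in this region, then (\ref{Gest}) and (\ref{lip}) give $M<\infty$ and $M\le C\Delta M$. Thus $w=0$ for small $\Delta$, and the step can be repeated.

It follows that $U$ is the only solution with its data. Indeed, for small $t>0$ any such solution obeys
\[
u\ge\frac2\pi(x^2\cos t+t\sin t)-\frac{t^2}2>0,
\]
so that $F=0$ and $u=U$. For $\delta\le t\le\pi-\delta$ we have $|U|\ge|h|\ge c|\cos t|$, and the preceding argument applies. By continuity the data of $u$ and $U$ agree at $t=\pi$, and we start again.

\subsection{Absence of other returns}

\noindent{\bf (I)} {\it Let $u$ be a solution with nonzero data (\ref{data}). Suppose that at some $T>0$ the pair $(u,u_t)$ again has the form (\ref{data}), with any coefficients and with $x$ replaced by $x-x_c$ for any $x_c$. Then $T$ is a multiple of $\pi$ and $u=\pm U$.}
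\medskip

By reflection we may assume $(a_+,b_+)\ne(0,0)$. For large $x$ the hypothesis reads $u(x,T)=a'(x-x_c)^2$ and $u_t(x,T)=b'(x-x_c)$. We compare this with Section 2.3.

If $a_+=0$, then $u(x,T)=bx\sin T+O(1)$, which forces $a'=0$ and $T=n\pi$. But $\vartheta=\pm\pi/2$, so (\ref{farZ}) gives $|u(x,T)|\to2n$. This is a contradiction.

Thus $a_+\ne0$. From $u_t(x,T)=-ax^2\sin T+O(x)$ we get $T=n\pi$. Formula (\ref{farZ}) gives
\[
\re Z(x,T)=ax^2+\frac{2nb}{|a|x}+O(x^{-2}),
\]
so $a'=(-1)^na_+$, $x_c=0$ and $b_+=0$. Then $\im Z(x,T)=n\pi\gamma+O(x^{-2})$, so $b'=0$ and $\gamma_+=0$. After changing the sign of $u$ if necessary, $a_+=2/\pi$. The same reasoning on the left shows that $b_-=0$ and $a_-\in\{0,\pm2/\pi\}$.

The expansion at infinity cannot distinguish these three values of $a_-$, so we follow the field inwards. For $x>0$ the difference $w=u-U$ has zero data both at $t=0$ and at $t=T$. We extend $w$ and $F$ by zero for $t\notin[0,T]$, and the equation $Kw=F$ remains true for $x>0$. Since $|U|\ge\frac2\pi x^2|\cos t|$, Section 3.2 gives $w=0$ for $x\ge t+1$. In particular $w=0$ for $x\ge T+1$.

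Now we treat $x$ as the evolution variable. If $w=0$ for $x\ge x_1$, d'Alembert's formula gives
\begin{equation}\label{side}
w(x,t)=\frac12\int_x^{x_1}dx'\int_{|t'-t|<x'-x}(w-F)(x',t')\,dt' .
\end{equation}
Let $M$ be the maximum of $|w|$ in the strip $x_1-\Delta\le x\le x_1$. From (\ref{lip}) and (\ref{side}) we get $M\le C\Delta M$, with $C$ uniform as long as the strip stays away from $x=0$. Hence $w=0$ for all $x\ge0$.

Formula (\ref{side}) with $x_1=0$ also holds in the triangle $x\le0$, $\delta-x\le t\le1+x$. There $U\ge c>0$, so $|F|\le2|w|/c$, and Gronwall's inequality gives $w=0$. Letting $\delta\to0$, we obtain for small $t$
\[
u(-t,t)=U(-t,t)=\Big(\frac4\pi-\frac12\Big)t^2+O(t^4).
\]
On the other hand, $u^{\rm lin}(-t,t)$ depends only on the data for $x\le0$. Therefore
\[
u(-t,t)\le a_-(t^2\cos t+t\sin t)+\frac{t^2}2 .
\]
Together these give $a_-\ge2/\pi-1/2>0$. So $a_-=2/\pi$, and $u=U$ by Section 3.2. This proves (I).

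\section{Behaviour for long times $t\gg t^*$}

In this section we allow more general data. Outside a bounded interval, on each side, let $u_0-a_\pm x^2$ and $u_1$ be polynomials of degree at most one. We assume $a_+\ne0$. If $a_-=0$, we assume that the data vanish on the far left. This class contains the data of \cite{Klimas}, all data (\ref{data}) with $a_+a_-\neq0$, and their compactly supported perturbations of any size.

The function $P$ is still defined by (\ref{P}). The symbol $\|\cdot\|$ denotes the norm in $L^2(\mathbb R)$. Constants $C$ may depend on the data but not on time.

\subsection{The uniform estimate}

\noindent{\bf (II)} {\it For all $t\ge1$,}
\begin{equation}\label{main}
\|u(t)-P(t)\|+\|u_t(t)-P_t(t)\|\le Ct^{5/4}.
\end{equation}
{\it If $\gamma_+\ne0$, the right-hand side cannot be replaced by $o(t^{5/4})$.}
\medskip

Fix a large $T$, put $L=\sqrt T$, and consider $0\le t\le T$. Let $\chi$ be smooth, with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. From now on
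\[
w=u-\chi(x/L)P .
\]
Let $\Omega=(-\infty,0)$ if $a_-=0$, and let $\Omega$ be empty otherwise. On $\Omega$ we have $w=u$. For $L\le|x|\le2L$ we have $|P|\le CL^2$ and $|P_x|\le CL$, so the terms of $Kw$ with derivatives of $\chi$ are bounded. Thus (\ref{KP}) gives
\begin{equation}\label{Kw}
Kw=-{\bf 1}_\Omega\sign w+F .
\end{equation}
Here $|F|\le C$ everywhere, $F=0$ on $\Omega$, and $F=\epsilon\sign\cos t-\sign u$ for $|x|>2L$ outside $\Omega$.

In the last region $T\le L|x|$, and therefore $|u-ax^2\cos t|\le|w|+CL|x|$. It follows that $F(x,t)\ne0$ is possible only if
\[
|x|\le\frac{CL}{|\cos t|}\qquad\text{or}\qquad x^2|\cos t|\le C|w(x,t)| .
\]
Let $E$ be the set of $x$ defined by the second condition. Among sets of given measure, a centred interval minimizes $\int x^4dx$. Hence
\[
\frac{|E|^5}{80}\le\int_Ex^4dx\le\frac{C\|w\|^2}{\cos^2t}.
\]
Adding the measures of the two sets, we arrive at
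\begin{equation}\label{F}
\|F(t)\|\le C|\cos t|^{-1/2}\big(L^{1/2}+\|w(t)\|^{1/5}\big).
\end{equation}
The singularity in $t$ is integrable.

Next we check that $w$ has finite energy. It is bounded for $t\le T$, because $u-u^{\rm lin}$ and $u^{\rm lin}-\chi P$ are. So $E$ lies in $|x|\le C_T|\cos t|^{-1/2}$, and $F\in L^1(0,T;L^2)$. The other source in (\ref{Kw}) and the initial data of $w$ have bounded supports. Thus
\[
N^2=\|w_t\|^2+\|w_x\|^2+\|w\|^2+2\int_\Omega|w|\,dx
\]
is finite and obeys $\frac{d}{dt}N^2=2\int Fw_t\,dx$. Moreover $N(0)\le CL^{5/2}$. For $N_*=\max_{t\le T}N$ we get from (\ref{F})
\[
N_*\le N(0)+\int_0^T\|F\|\,dt\le CL^{5/2}+CL^2N_*^{1/5}.
\]
Consequently
\begin{equation}\label{N}
N_*+\int_0^T\|F\|\,dt\le CL^{5/2}.
\end{equation}
The norms of $(1-\chi)P$ and $(1-\chi)P_t$ are also at most $CL^{5/2}=CT^{5/4}$. This proves (\ref{main}). Its sharpness is shown at the end of Section 4.3.

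Estimate (\ref{main}) restricts the motion of the vacuum boundary $x_0(t)$ of \cite{Klimas}. If $u=u_t=0$ for $0<x<x_0$, then $Z=0$ there. The real part of (\ref{ZP}) gives $\|u_0+\re r\|_{L^2(0,x_0)}\le Ct^{5/4}$, that is,
\begin{equation}\label{front}
x_0(t)\le C\sqrt t .
\end{equation}
In particular, the boundary cannot advance by a fixed distance in every cycle.

\subsection{The number of approximate returns}

In this subsection $a$, $\epsilon$, $\gamma$ take their values for $x>0$, and $\gamma\ne0$. We measure the quality of the $n$-th return on a segment $[0,X]$ by the relative distance
\[
d_n(X)=\frac{\|Z(\cdot,n\pi)-Z_0\|_{L^2(0,X)}}{\|Z_0\|_{L^2(0,X)}} .
\]

\noindent{\bf (III)} {\it Uniformly in $n\ge1$ and in large $X$,}
\begin{equation}\label{d}
d_n(X)=\sqrt5\,\pi\Big|\frac\gamma a\Big|\frac n{X^2}
+O\bigg(\Big(\frac n{X^2}\Big)^{5/4}\bigg).
\end{equation}
{\it Moreover, if $\eta$ is small, $X$ is large, and $d_n(X)\le\eta$ for all $n_1\le n\le n_2$, then $n_2-n_1\le C\eta X^2$, however large $n_1$ may be.}
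\medskip

By (\ref{ZP}) and (\ref{main}) the numerator of $d_n$ equals $n\pi|\gamma|\sqrt X+O(n^{5/4})$. The denominator equals $|a|(X^5/5)^{1/2}(1+O(1/X))$. This gives (\ref{d}). For the data of \cite{Klimas} we have $\pi|\gamma/a|=8-\pi$. Hence the first $n$ for which $d_n$ exceeds a small tolerance $\eta$ is
\begin{equation}\label{count}
n_\eta=\frac{\eta X^2}{\sqrt5\,(8-\pi)}\big(1+O(\eta^{1/4})\big)+O(1).
\end{equation}
For fixed $\eta$ and large $X$, the time $\pi n_\eta$ is much longer than the time a signal from the origin needs to cross the segment.

For the second statement put $v=u-u_0\cos t-u_1\sin t$, so that $e^{it}(v+iv_t)=Z-Z_0$. At $t=n\pi$ with $n_1\le n\le n_2$, the norms of $v$ and $v_t$ on $(0,X)$ are at most $C\eta X^{5/2}$. Also $|Kv|\le C$ for $x\ge X/4$. The linear propagator has finite speed and is bounded from $L^2\times L^2$ to $L^2$. So for $n\pi\le t\le(n+1)\pi$,
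\[
\|u-ax^2\cos t\|_{L^2(X/3,\,2X/3)}\le C\eta'X^{5/2},\qquad \eta'=\eta+1/X .
\]
Let $\varphi(x)=X^{-1}\varphi_0(x/X)$, where $\varphi_0$ is smooth, is supported in $(\frac13,\frac23)$ and has integral one. The Schwarz and Chebyshev inequalities give
\begin{align*}
\int\varphi''u\,dx&=2a\cos t+O(\eta'),\\
\int\varphi\sign u\,dx&=\epsilon\sign\cos t+O\big(\min(1,\eta'^2/\cos^2t)\big).
\end{align*}
The integral of the last error over one cycle is $O(\eta')$. By (\ref{Z}), the quantity $\int\varphi Z\,dx$ therefore changes in each cycle by $i(\pi a-2\epsilon)+O(\eta')=i\pi\gamma+O(\eta')$. By assumption, its total change between $n_1\pi$ and $n_2\pi$ is at most $C\eta X^2$. For small $\eta'$ this proves (III).

\subsection{The envelope $\psi(y,\tau)$}

The returns end when $t\sim x^2$. We therefore put $x=Ly$, $t=L^2\tau$ with $0\le\tau\le1$, and define
\[
\psi_L(y,\tau)=L^{-2}Z(x,t),\qquad u_L(y,\tau)=L^{-2}u(x,t)=\re(e^{-it}\psi_L).
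\]

\noindent{\bf (IVa)} {\it Every sequence $L\to\infty$ has a subsequence along which}
\begin{equation}\label{conv}
u_L-\re(e^{-iL^2\tau}\psi)\to0\quad\text{in }L^2([-Y,Y]\times[0,1])\text{ for every }Y .
\end{equation}
{\it The function $\psi$ is a weak solution of}
\begin{equation}\label{nls}
2i\psi_\tau+\psi_{yy}=\kappa S,\qquad\kappa=\frac4\pi,
\end{equation}
{\it where $|S|\le1$, and $S=\psi/|\psi|$ wherever $\psi\ne0$. For almost every $\tau$ it obeys}
\begin{equation}\label{psib}
\|\psi(\tau)-ay^2-i\gamma\tau\|\le C\tau^{5/4}.
\end{equation}

By (\ref{ZP}) and (\ref{main}), the family $\psi_L$ is bounded in $L^\infty(0,1;L^2(-Y,Y))$ for every $Y$. A subsequence has a weak limit $\psi$, which inherits the bound (\ref{psib}). To pass to the limit in $\sign u_L$ we must exclude rapid oscillations in $y$. In the rest of this subsection constants may depend on $Y$.

Let $\beta$ be a smooth weight that is constant near $\pm\infty$. For $v$ of finite energy with $Kv\in L^1L^2$, integration by parts gives the virial identity (cf.\ \cite{KMM})
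\begin{equation}\label{vir}
\frac d{dt}\int v_t\,Bv=-\int\beta'v_x^2+\frac14\int\beta'''v^2+\int Kv\,Bv,
\end{equation}
where $Bv=\beta v_x+\frac12\beta'v$. We choose $\beta=\beta_0(x/L)$ with $\beta_0$ nondecreasing. We require that $\beta_0=0$ for $y\le-Y-1$, that $\beta_0'=1$ on $[-Y,Y]$, and that $\beta_0$ is constant for $y\ge Y+1$. We apply (\ref{vir}) to
\[
v(x,t)=\int_x^{x+l}w(x',t)\,dx',\qquad|l|\le L,
\]
with $w$ from Section 4.1 and $T=L^2$. From (\ref{Kw}) and (\ref{N}),
\begin{gather*}
\|v\|+\|v_t\|\le C|l|L^{5/2},\qquad\|Bv\|\le CL^{5/2},\\
\int_0^T\|Kv\|_{L^2({\rm supp}\,\beta)}\,dt\le C|l|L^{5/2}.
\end{gather*}
The last bound holds because only a part of $\Omega$ of length $CL$ contributes. After integration in time, the boundary terms and the last two terms of (\ref{vir}) are all at most $C|l|L^5$. Hence
\[
\frac1L\int_0^T\!\!\int_{|x|<YL}|w(x+l,t)-w(x,t)|^2\,dx\,dt\le C|l|L^5 .
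\]
The function $L^{-2}\chi P$ is locally Lipschitz in $y$, uniformly in $L$. With $\nu=l/L$ we conclude that
\begin{equation}\label{transl}
\int_0^1\!\!\int_{-Y}^Y|u_L(y+\nu,\tau)-u_L(y,\tau)|^2\,dy\,d\tau\le C|\nu| .
\end{equation}

In the new variables, equation (\ref{Z}) reads
\begin{equation}\label{psiL}
\partial_\tau\psi_L=ie^{it}(\partial_y^2u_L-\sign u_L).
\end{equation}
Mollify $\psi_L$ in $y$ at a fixed scale $\nu$. By (\ref{psiL}) the result is locally bounded and Lipschitz in $(y,\tau)$, uniformly in $L$. So it converges locally uniformly to the mollification of $\psi$. By (\ref{transl}), mollification changes $u_L$ by $O(\nu^{1/2})$ in $L^2$, uniformly in $L$. Letting first $L\to\infty$ and then $\nu\to0$ proves (\ref{conv}).

It follows that $e^{it}u_L\rightharpoonup\psi/2$. Along a further subsequence $e^{it}\sign u_L\rightharpoonup\frac2\pi S$ for some bounded function $S$. For every real $\theta$,
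\[
\re(e^{-i\theta}e^{it}\sign u_L)\le|\cos(t-\theta)|\rightharpoonup\frac2\pi,
\]
so $|S|\le1$. By (\ref{conv}), up to terms that tend to zero in $L^2_{\rm loc}$,
\[
\re(\bar\psi\,e^{it})\sign u_L\simeq|u_L|\simeq|\re(e^{-it}\psi)|
\rightharpoonup\frac2\pi|\psi| .
\]
Thus $\re(\bar\psi S)=|\psi|$, which means that $S=\psi/|\psi|$ for $\psi\ne0$. The limit of (\ref{psiL}) is now (\ref{nls}), and (IVa) is proved.

Suppose that (\ref{main}) held with $o(t^{5/4})$. Then $\psi=ay^2+i\gamma\tau$ for $y>0$. For this function the left-hand side of (\ref{nls}) is real, while for $\gamma_+\ne0$ the right-hand side is not. This completes the proof of (II).

\subsection{The self-similar envelope}

Equation (\ref{nls}) has the scaling symmetry $\psi\to\nu^2\psi(y/\nu,\tau/\nu^2)$, and the initial value $ay^2$ is invariant under it. We therefore look for a solution $\psi_*=\tau\Phi(z)$ with $z=y/\sqrt\tau$. The profile must satisfy
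\begin{equation}\label{ode}
\Phi''-iz\Phi'+2i\Phi=\kappa\,\Phi/|\Phi| .
\end{equation}
The left-hand side annihilates $p(z)=z^2+i$. With $\Phi=pg$ the equation becomes
\[
(p^2e^{-iz^2/2}g')'=\kappa\,p\,e^{-iz^2/2}\,\Phi/|\Phi| .
\]
The homogeneous solutions for $g$ are the constants and
\[
Q(z)=\int_z^\infty\frac{e^{is^2/2}}{(s^2+i)^2}\,ds .
\]
Clearly $Q$ is bounded and $Q(z)+Q(-z)=2Q(0)$. One integration by parts gives $Q=O(z^{-5})$ as $z\to+\infty$. Rotating the contour by $\pi/4$, we find
\[
Q(0)=-e^{i\pi/4}\int_0^\infty\frac{e^{-s^2/2}}{(1+s^2)^2}\,ds\ne0 .
\]
The homogeneous solution with the limits $a_\pm$ at $\pm\infty$ and the Green function are
\[
g_0(z)=\frac{a_+Q(-z)+a_-Q(z)}{2Q(0)},\qquad
{\cal G}(z,s)=-\frac{Q(\max(z,s))\,Q(-\min(z,s))}{2Q(0)} .
\]
We have $|{\cal G}|\le C(1+\max(|z|,|s|))^{-5}$. So there is an absolute constant $\Gamma\ge1$ such that $|p(z)|\int|{\cal G}(z,s)p(s)|\,ds\le\Gamma$ for all $z$. We call the data {\it steep} if
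\begin{equation}\label{steep}
\inf_z|g_0(z)|>2\kappa\Gamma .
\end{equation}

For $a_+=a_-$ this simply means $|a|>2\kappa\Gamma$. In general, (\ref{steep}) defines an open set in the plane $(a_+,a_-)$. Apart from countably many exceptions, every ray from the origin eventually enters this set and stays there. Indeed, $g_0$ is linear in $a_\pm$, so it suffices that $a_+a_-\neq0$ and that $g_0$ has no zero. A zero at $z$ requires $Q(z)/Q(0)$ to be real. This function is analytic and its derivative has a non-constant argument, so it is real for at most countably many $z$. Each such $z$ excludes one line.

\medskip
\noindent{\bf (IVb)} {\it For steep data, equation (\ref{ode}) has a nowhere vanishing solution $\Phi=az^2+O(1)$ such that, for every $Y$,}
\begin{equation}\label{selfsim}
\lim_{T\to\infty}T^{-7/2}\int_0^T\!\!\int_{|x|<Y\sqrt T}
\Big|u-t\re\big(e^{-it}\Phi(x/\sqrt t)\big)\Big|^2dx\,dt=0 .
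\end{equation}
The integral of $u^2$ over the same region is of order $T^{7/2}$, so (\ref{selfsim}) gives the leading term.
\medskip

We construct $\Phi$ from the integral equation
\[
\Phi(z)=p(z)g_0(z)+\kappa\,p(z)\int{\cal G}(z,s)\,p(s)\,e^{-is^2/2}\frac{\Phi(s)}{|\Phi(s)|}\,ds .
\]
Consider the continuous functions with $\sup|\Phi-pg_0|\le\kappa\Gamma$. Since $|p|\ge1$, they all obey $|\Phi|\ge\rho|p|$, where $\rho=\inf|g_0|-\kappa\Gamma>\kappa\Gamma$. The right-hand side maps this set into itself. The map $\Phi\mapsto\Phi/|\Phi|$ has the Lipschitz constant $1/\rho$ on $|\Phi|\ge\rho$, so we have a contraction with the constant $\kappa\Gamma/\rho<1$. Its fixed point solves (\ref{ode}), and
\[
|\psi_*-ay^2|\le C\tau,\qquad|\psi_*|\ge\rho\,|y^2+i\tau| .
\]

Now let $\psi$ be any limit from (IVa), and put $D=\psi-\psi_*$. Then
\[
2iD_\tau+D_{yy}=\kappa R,\qquad R=S-\frac{\psi_*}{|\psi_*|},\qquad
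|R|\le\frac{2|D|}{|\psi_*|}.
\]
The last inequality also holds where $\psi=0$. By (\ref{psib}), $D$ is the sum of a function bounded by $C\tau$ and a function of norm at most $C\tau^{5/4}$. Hence $\|R\|\le C\tau^{1/4}$, and $D$ has zero initial value. Tempered solutions of the linear Schr\"odinger equation are unique, so $D$ is given by the Duhamel formula, and
\[
\|D(\tau)\|\le\frac\kappa2\int_0^\tau\|R\|\,d\tau'
\le\frac\kappa\rho\int_0^\tau\frac{\|D(\tau')\|}{\tau'}\,d\tau' .
\]
The first inequality shows that $M=\sup\tau^{-5/4}\|D(\tau)\|$ is finite. The second gives $M\le\frac{4\kappa}{5\rho}M$. As $\rho>\kappa$, we get $M=0$. All limits therefore equal $\psi_*$, which proves (\ref{selfsim}).

\section{Summary}

The recurrence observed in \cite{Klimas} is controlled by the number $\gamma=a-\frac2\pi\sign a$. It measures the difference between two resonant forces, the curvature of the parabola and the first harmonic of the signum term. Among nonzero self-similar data, an exact return occurs only for $f=\pm2x^2/\pi$ at rest, where the two forces cancel. The solution (\ref{U}) then changes sign after the time $\pi/\sigma$, which is the value proposed in \cite{Klimas}.

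For $f=\frac14x^2\Theta(x)$ the forces do not cancel. Far from the origin the shape of the field does come back, but in the original units its speed increases by $(8-\pi)/4\sigma$ in each cycle. On a long segment $[0,X]$, the number of successive returns with a small relative error $\eta$ is close to $\eta\sigma^2X^2/[\sqrt5(8-\pi)]$. No later series of returns is longer by more than a constant factor.

The mass term destroys the scaling $x\sim t$ of the s-G model, but the envelope equation (\ref{nls}) has the scaling $x\sim\sqrt t$, and parabolas are invariant under both. For steep data we have shown that the solution becomes self-similar in this second sense.

Some questions remain. The data of \cite{Klimas} are not steep, and for them the envelope is obtained only along subsequences. Full convergence would follow from uniqueness for (\ref{nls}) in the presence of a vacuum boundary, which we have not proved. Isolated approximate returns at $t\gg\sigma X^2$ are not excluded. Finally, data with $a=0$ and $b\ne0$ on a half-line are covered by (I) but not by Section 4.

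\end{document}
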